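# Sobolev inequalities and compactness for nonlocal energies with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energies $\int\|\Delta_h^Mf\|_p^q\,d\mu(h)$, where the positive measure $\mu$ need not be radial, monotone, homogeneous or absolutely continuous. We determine exactly when a Sobolev inequality holds, for every order $M$ and all $1\le p,q<\infty$, and we compute the best constant up to a factor independent of $\mu$. For $1<p<\infty$ we give a necessary and sufficient condition on a sequence of kernels for the compactness theorem of Bourgain–Brezis–Mironescu and Ponce. For $p\le2$ it is enough to test plane waves. For $p>2$ this is false, and the correct test functions are Gaussian random waves. At $p=1$ our compactness criterion has a doubly logarithmic loss. The same endpoint estimate shows that the Goemans–Linial relaxation of sparsest cut has integrality gap $O(\log\log n)$ on abelian Cayley graphs with $n$ vertices.

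## 1. Introduction

Write $\tau_hf=f(\cdot+h)$ and $\Delta_h=\tau_h-1$. For a positive Borel measure $\mu$ on $\mathbb R^N\setminus\{0\}$, put
$$
[f]_\mu=\Big(\int\|\Delta_h^Mf\|_p^q\,d\mu(h)\Big)^{1/q},\qquad E_\mu(f)=\int\|\Delta_hf\|_p^p\,d\mu(h).
$$
With $d\mu=\rho_\varepsilon(h)|h|^{-p}dh$ and mollifiers $\rho_\varepsilon$, the energies $E_\mu$ are those of Bourgain, Brezis and Mironescu [BBM]. Brasseur [Br] used their fractional and higher order versions to describe the Nikol'skii spaces $B^s_{p,\infty}$. He was motivated by a compactness problem for a nonlocal Fisher–KPP equation, and he showed that his energies do not give compactness. We address the general question: which kernels give compactness, and which give a Sobolev inequality?

### Previous results

Compactness of sequences with bounded energy was proved for radial nonincreasing mollifiers in [BBM], where it is also shown that some hypothesis is needed. Ponce [Po] proved it for all radial mollifiers when $N\ge2$. Gennaioli and Stefani [GS] proved it for dilations of one non-radial kernel, and under pointwise lower bounds; see also [DMT]. These are sufficient conditions. Necessary and sufficient conditions are known for the BBM *limit formula* [DDP, GS, LZ]. To my knowledge, none was known for compactness outside the case $p=2$, where Plancherel's theorem applies.

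Sobolev and isoperimetric inequalities for general kernels have been proved under structural hypotheses on a density of $\mu$, or in terms of its rearrangement [CN, Fo, BB]. For $M=1$ and $p=q=2$, a characterization follows from Varopoulos' theorem [Va]. I know of none for $p\neq2$.

### Results

Let $e_\xi(x)=e^{2\pi i\xi\cdot x}$, normalize the Fourier transform accordingly, and set
$$d(\xi,h)=|e_\xi(h)-1|.$$
We write $L^{r,u}$ for the Lorentz spaces.

**Theorem 1 (Sobolev inequalities).** *Let $M\ge1$ be an integer, $1\le p,q<\infty$, $\nu>Mp$ and $1/r=1/p-M/\nu$. Put $\kappa=Mq$, assume $\int\min(1,|h|)^\kappa d\mu<\infty$, and define*
$$
\ell(\xi)=\|d(\xi,\cdot)\|_{L^\kappa(\mu)},\qquad V=\sup_{t>0}\,t^{-\nu}\,\big|\{\xi:\ell(\xi)\le t\}\big|.
$$
*There is a constant $C=C(N,M,p,q,\nu)$ with the following properties.*

*(a) If $V<\infty$, then $\|f\|_{L^{r,\max(p,q)}}\le CV^{M/\nu}[f]_\mu$ for all $f\in L^p$.*

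*(b) If $\|f\|_{L^{r,\infty}}\le C_0[f]_\mu$ for all $f\in L^p$, then $V^{M/\nu}\le CC_0$.*

Thus for $q\le r$ the inequality $\|f\|_r\le C_0[f]_\mu$ holds for some $C_0$ if and only if $V<\infty$, and the best constant is comparable to $V^{M/\nu}$. By the coarea formula, the case $M=p=q=1$ characterizes the nonlocal perimeters that satisfy $\int|E\triangle(E+h)|\,d\mu(h)\ge c|E|^{1-1/\nu}$.

For example, let $0<s<1$ and let $\mu$ be the image of $|t|^{-1-sq}dt$ under $t\mapsto(t,t^2,\dots,t^N)$. With $M=1$, homogeneity shows that $V<\infty$ exactly for $\nu=N(N+1)/(2s)$.

Next, consider measures $\mu_n$ with
$$\sup_n\int\min(1,|h|)^p\,d\mu_n(h)<\infty.\tag{1}$$
This includes $d\mu_n=|h|^{-p}d\rho_n$ for any probability measures $\rho_n$. Say that $(\mu_n)$ *gives compactness* if every sequence with $\sup_n(\|f_n\|_p+E_{\mu_n}(f_n))<\infty$ is relatively compact in $L^p_{\rm loc}(\mathbb R^N)$. Define
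$$
\psi_\mu(\xi)=\int d(\xi,h)^p\,d\mu(h),\qquad
k_\mu(R)=\inf_\sigma\int\Big(\int d(\xi,h)^2\,d\sigma(\xi)\Big)^{p/2}d\mu(h),
$$
where $\sigma$ runs over probability measures on $\{|\xi|\ge R\}$. The number $\psi_\mu(\xi)$ is the energy per unit volume of the plane wave $e_\xi$. The integral defining $k_\mu$ is, up to a constant, the mean energy per unit volume of the Gaussian field with spectral measure $\sigma$. By Jensen's inequality,
$$k_\mu(R)=\inf_{|\xi|\ge R}\psi_\mu(\xi)\qquad\text{if }p\le2.\tag{2}$$

**Theorem 2 (compactness).** *(a) Let $1<p<\infty$ and assume (1). Then $(\mu_n)$ gives compactness if and only if*
$$\lim_{R\to\infty}\ \liminf_{n\to\infty}\ k_{\mu_n}(R)=\infty.\tag{3}$$
*For $1<p\le2$, this says that $\psi_{\mu_n}(\xi_n)\to\infty$ whenever $|\xi_n|\to\infty$.*

*(b) For every $p>2$ the plane wave condition is not sufficient. There are even mollifiers $\rho_n\in L^1(\mathbb R)$ such that the measures $d\mu_n=\rho_n|h|^{-p}dh$ satisfy $\psi_{\mu_n}(\xi)\ge c\min(|\xi|^p,n^{p/2-1})$ but do not give compactness.*

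The proof is quantitative and also identifies the kernels that control a Nikol'skii seminorm.

**Corollary 3.** *Let $1<p\le2$, $0<s<1$ and $\int\min(1,|h|)^pd\mu<\infty$. An inequality $\sup_{z\ne0}|z|^{-sp}\|\Delta_zf\|_p^p\le CE_\mu(f)$ holds on $L^p$ if and only if $\psi_\mu(\xi)\ge c|\xi|^{sp}$ for some $c>0$ and all $\xi$.*

At $p=1$, I do not know whether (3) is sufficient. The following partial result holds.

**Theorem 4.** *Let $p=1$ and assume (1). Condition (3) is necessary for compactness. Conversely, suppose that the total masses $w_n\in(0,\infty]$ of the $\mu_n$ tend to infinity, and that for some $\epsilon>0$, some $R_0$ and all large $n$,*
$$\psi_{\mu_n}(\xi)\ge\min(\log\log|\xi|,\ \log w_n)^{1+\epsilon}\qquad(|\xi|\ge R_0).$$
*Then $(\mu_n)$ gives compactness.*

On a finite group, the case $p=1$ is the sparsest cut problem. Let $G$ be an abelian group of order $n\ge3$, and let $\mu$ be a nonnegative weight supported on $D\ge1$ elements. For a nonzero semimetric $\varrho$ on $G$, put
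$$\mathcal R(\varrho)=\frac{\sum_h\mu(h)\,\mathbb E_x\,\varrho(x,x+h)}{\mathbb E_{x,y}\,\varrho(x,y)}.$$
The sparsest cut value $\Phi$ is the minimum of $\mathcal R$ over cut semimetrics $|1_E(x)-1_E(y)|$. The Goemans–Linial value $\mathrm{GL}$ is the minimum over semimetrics of the form $\|U(x)-U(y)\|^2$, with $U$ Hilbert space valued. Finally, let $\Psi=\min_{\chi\ne1}\sum_h\mu(h)|\chi(h)-1|$, where $\chi$ runs over characters of $G$.

**Theorem 5.** *With an absolute constant $C$,*
$$\mathrm{GL}\le\Phi\le\Psi\le C\min\{\log(D+1),\ \log\log n\}\cdot\mathrm{GL}.$$
*A cut of value at most $\Psi$ is obtained by thresholding a single character.*

The previous bounds for $\Phi/\mathrm{GL}$ were $O(\sqrt{\log n})$ [ARV], $O(\sqrt D)$ for unweighted graphs (Oveis Gharan and Trevisan), and $O(\log m)$ for groups of exponent $m$ [ANV]. See [St] for a recent account. A constant factor approximation algorithm for abelian Cayley graphs is conjectured in [DJRVZ]. Theorem 5 improves the first two bounds exponentially, but it does not prove that conjecture.

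### Method

Plancherel's theorem gives information on the spectrum of a function for each $h$ separately. The difficulty is to combine this information over $h$ without knowing anything about $\mu$. Our main tool for this is Lemma 7, which uses the group structure of frequency space to move a supremum over frequencies inside the $\mu$-integral.

We also use several existing ideas: Maz'ya's truncation method, rearrangement estimates in the style of Kolyada, the Landau–Kolmogorov inequality, and the Mazur map as in Matoušek's extrapolation of Poincaré inequalities. Lemma 9 is a discrete directional analogue of a theorem of Mironescu [Mi]. Lemma 11 is a variant of the Stein–Weiss lemma on sums in weak $L^1$. Comparing a generator with its multiples is also used in [DJRVZ, St].

Below, $\lesssim$ means inequality up to a constant that may depend on $N$, the exponents and the bound in (1), but not otherwise on the measures.

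## 2. Three lemmas on frequencies

We use the inequality $d(\xi\pm\eta,h)\le d(\xi,h)+d(\eta,h)$ and the identity $\|\Delta_hg\|_2^2=\int d(\xi,h)^2|\hat g(\xi)|^2d\xi$. In this section $\kappa\ge1$, and $\ell$ and $V$ are as in Theorem 1. The function $\ell$ is finite, continuous, even and subadditive.

A measure $\sigma$ of mass at most one on frequency space is *controlled* by a function $a\ge0$ if
$$\int d(\xi,mh)^2\,d\sigma(\xi)\le m\,a(h)\qquad\text{for all }h\text{ and all integers }m\ge1.$$

**Lemma 6.** *For $p>0$,*
$$d(\xi,h)^p\le6^p\sum_{m\ge1}m^{-1-p}\,d(\xi,mh)^2.\tag{4}$$
*If $\sigma$ is controlled by $a$, then for all $y>0$,*
$$\sigma\{\xi:d(\xi,h)\ge y\}\le6a(h)/y.\tag{5}$$

*Proof.* Suppose $d(\xi,h)\ge y>0$, and let $L=\lceil4/y\rceil$. Since $y\le2$, we have $L\le6/y$. Summing a geometric series gives $|\sum_{m=1}^Le_\xi(mh)|\le2/y\le L/2$. Hence
$$\sum_{m=1}^Ld(\xi,mh)^2\ge L.$$
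Taking $y=d(\xi,h)$ gives (4). Integrating against $\sigma$ gives $L\,\sigma\{d(\cdot,h)\ge y\}\le L^2a(h)$, which proves (5). ∎

For a set $A$ of frequencies, define its *envelope* by $S_A(h)=\sup_{\xi\in A}d(\xi,h)$. This is a lower semicontinuous function.

**Lemma 7.** *Fix $R\in(0,\infty]$ and let $A_t=\{\xi:\ell(\xi)\le t,\ |\xi|\le Rt\}$. If $m\ge1$ is an integer and $|A_{(m+1)t}|<\infty$, then*
$$\|S_{A_t}\|_{L^\kappa(\mu)}\le2(m+1)\,t\,\Big(\frac{|A_{(m+1)t}|}{|A_t|}\Big)^{1/(m\kappa)}.$$

*Proof.* The set $A_t$ is a neighbourhood of $0$, so it has positive measure. Let $1\le j\le m$, $\xi\in A_t$ and $\eta\in A_{jt}$. Both $\eta$ and $\xi+\eta$ lie in $A_{(j+1)t}$, and
$$d(\xi,h)^\kappa\le2^{\kappa-1}\big(d(\xi+\eta,h)^\kappa+d(\eta,h)^\kappa\big).$$
Integrate over $\eta\in A_{jt}$ and take the supremum over $\xi$:
$$|A_{jt}|\,S_{A_t}(h)^\kappa\le2^\kappa\int_{A_{(j+1)t}}d(\eta,h)^\kappa\,d\eta .$$
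Integrating in $h$ gives $\|S_{A_t}\|_\kappa\le2(j+1)t\,(|A_{(j+1)t}|/|A_{jt}|)^{1/\kappa}$. One of these $m$ volume ratios is at most their geometric mean. ∎

Lemmas 6 and 7 also hold on a finite abelian group, with counting measure on the dual group and $R=\infty$. The proofs are the same.

**Lemma 8.** *Assume $V<\infty$. Let $\sigma$ be a probability measure that has density at most $v$ and is controlled by $a$. Then $\|a\|_{L^\kappa(\mu)}\gtrsim(Vv)^{-1/\nu}$.*

*Proof.* Fix a finite $\alpha>\|a\|_\kappa$ and put $\beta=Vv\alpha^\nu$. We must show that $\beta\gtrsim1$. Let $B_t=\{\ell\le t\}$, so that $\sigma(B_\alpha)\le\beta$.

For $j\ge1$, put $t=2^j\alpha$ and $\pi_j=\sigma(B_t\setminus B_{t/2})$. Suppose $\pi_j>0$. Then $|B_t|\ge\pi_j/v$, and $y:=Vvt^\nu/\pi_j\ge1$. Lemma 7 with $R=\infty$ and $m=\lceil4\nu\rceil$ shows that $S=S_{B_t}$ satisfies
$$\|S\|_\kappa\lesssim t\,y^{1/(m\kappa)}.$$
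By (5), $\int d(\xi,h)^{1/2}d\sigma(\xi)\lesssim a(h)^{1/2}$. Fubini's theorem and Hölder's inequality now give
$$
\pi_j(t/2)^\kappa\le\int\!\!\int_{B_t}d(\xi,h)^\kappa\,d\sigma\,d\mu
\lesssim\int S^{\kappa-1/2}a^{1/2}d\mu
\le\|S\|_\kappa^{\kappa-1/2}\alpha^{1/2}.
$$
Thus $\pi_j\lesssim y^{1/m}2^{-j/2}$. Since $y=\beta2^{j\nu}/\pi_j$ and $\nu/m\le1/4$, this implies
$$\pi_j^{1+1/m}\lesssim\beta^{1/m}2^{-j/4}.$$
Summing over $j$ gives $1\le\beta+C\beta^{1/(m+1)}$. ∎

## 3. Proof of Theorem 1

### Part (a)

Let $F^*$ denote the decreasing rearrangement of $|F|$, and let $F^{**}(v)=v^{-1}\int_0^vF^*$. For fixed $v$, the map $F\mapsto F^{**}(v)$ is a translation invariant norm, and $F^{**}(v)\le v^{-1/p}\|F\|_p$. Put $u=\max(p,q)$. Recall that $\|f\|_{L^{r,u}}=\|v^{1/r}f^*(v)\|_{L^u(dv/v)}$.

Taking real or imaginary parts and mollifying do not increase $[f]_\mu$. By Fatou's lemma we may therefore assume that $f$ is real and belongs to $L^p\cap L^\infty$.

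Fix a constant $K\ge2$, to be chosen in Step 3. For real $F\in L^p$ and $v>0$, define the slice
$$F_v=\operatorname{sgn}(F)\,\big(\min\{|F|,F^*(v/K)\}-F^*(Kv)\big)_+ .$$
Let $1/p_j=1/r+j/\nu$ for $0\le j\le M$, so that $p_0=r$ and $p_M=p$. Set
$$
x_j(v,h)=v^{1/p_j}(\Delta_h^jf)^{**}(v)\quad(0\le j<M),\qquad
x_M(v,h)=\big\|\Delta_h\big((\Delta_h^{M-1}f)_v\big)\big\|_p,
$$
and
$$X_j=\Big\|\ \|x_j(v,\cdot)\|_{L^{\kappa/j}(\mu)}\Big\|_{L^u(dv/v)},$$
with $\kappa/0=\infty$. By Hardy's inequality, $X_0$ is comparable to $\|f\|_{L^{r,u}}$, which is finite. Part (a) follows by combining the next three estimates.

**Step 1: $X_M\lesssim[f]_\mu$.** Let $F=\Delta_h^{M-1}f$. For fixed $v$, the slices $F_{K^{2k}v}$, $k\in\mathbb Z$, are nondecreasing functions of $F$ whose sum is a $1$-Lipschitz function of $F$. Hence $\sum_k|\Delta_hF_{K^{2k}v}|\le|\Delta_hF|$ pointwise. As $u\ge p$,
$$
\int_0^\infty x_M(v,h)^u\frac{dv}v=\int_1^{K^2}\sum_kx_M(K^{2k}v,h)^u\frac{dv}v\le2\log K\,\|\Delta_h^Mf\|_p^u .
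$$
Since $u\ge q=\kappa/M$, Minkowski's integral inequality finishes this step.

**Step 2: $X_0\lesssim V^{1/\nu}X_1$.** Fix $v$ such that $b=f^*(v/K)-f^*(Kv)>0$, and let $g=|f_v|$. Then $0\le g\le b$, the set $\{g\ne0\}$ has measure at most $Kv$, and $g=b$ on a set of measure at least $v/K$.

The probability measure $\sigma=|\hat g|^2d\xi/\|g\|_2^2$ has density at most $\|g\|_1^2/\|g\|_2^2\le Kv$. Moreover,
$$\|\Delta_{mh}g\|_2^2\le b\,\|\Delta_{mh}g\|_1\le bm\,\|\Delta_hf_v\|_1 .$$
So $\sigma$ is controlled by $a(h)=K\|\Delta_hf_v\|_1/(bv)$.

The function $\Delta_hf_v$ vanishes outside a set of measure $2Kv$. Consequently,
$$v^{-1}\|\Delta_hf_v\|_1\lesssim v^{-1/p_1}x_1(v,h).$$
For $M=1$ this is Hölder's inequality, and for $M\ge2$ it follows from $|\Delta_hf_v|\le|\Delta_hf|$. Lemma 8 therefore gives
$$v^{1/r}\big(f^*(v/K)-f^*(Kv)\big)\lesssim V^{1/\nu}\|x_1(v,\cdot)\|_{L^\kappa(\mu)}.$$
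This also holds when $b=0$. Taking norms in $L^u(dv/v)$ yields $(K^{1/r}-K^{-1/r})\|f\|_{L^{r,u}}\lesssim V^{1/\nu}X_1$.

**Step 3: $X_1\lesssim X_0^{1-1/M}X_M^{1/M}$.** We may assume $M\ge2$. This step does not involve $V$, so by monotone convergence we may also assume that $\mu$ is finite. Then every $X_j$ is finite, because $p<p_j<\infty$ for $j<M$.

For any translation invariant norm, any $F=\Delta_hG$ and any $H$, we claim that
$$\|F\|\le2\big(\|G\|\,\|\Delta_hH\|\big)^{1/2}+2\|F-H\|.\tag{6}$$
Indeed, with $T=m^{-1}\sum_{i=0}^{m-1}\tau_{ih}$ we have $F=TF+(1-T)H+(1-T)(F-H)$. Thus
$$\|F\|\le\frac2m\|G\|+\frac{m-1}2\|\Delta_hH\|+2\|F-H\|.$$
Take $m=\lceil2(\|G\|/\|\Delta_hH\|)^{1/2}\rceil$. The degenerate cases are immediate.

Apply (6) to the norm $(\cdot)^{**}(v)$. The choice $H=F=\Delta_h^jf$ gives $x_j\le2(x_{j-1}x_{j+1})^{1/2}$ for $1\le j\le M-2$. For $j=M-1$, take $F=\Delta_h^{M-1}f$ and $H=F_v$. Since $|F-F_v|\le F^*(Kv)+(|F|-F^*(v/K))_+$, we have
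$$(F-F_v)^{**}(v)\le F^{**}(Kv)+K^{-1}F^{**}(v/K).$$
With $\theta=1/p_{M-1}\in(0,1)$, and suppressing $h$, we obtain
$$x_{M-1}(v)\le2\big(x_{M-2}(v)x_M(v)\big)^{1/2}+2K^{-\theta}x_{M-1}(Kv)+2K^{\theta-1}x_{M-1}(v/K).$$
Choose $K$ so that $2K^{-\theta}+2K^{\theta-1}\le1/2$. Take mixed norms, apply Hölder's inequality, and absorb the last two terms. This gives $X_j^2\lesssim X_{j-1}X_{j+1}$ for all $1\le j\le M-1$, which implies the estimate. ∎

### Part (b)

Fix $t_0>0$ and $R<\infty$, and let $A_t$ be as in Lemma 7. Since $|A_t|\lesssim(Rt)^N$, the function $t^{-\nu-N}|A_t|$ is bounded on $[t_0,\infty)$. Choose $t\ge t_0$ at which it is at least half its supremum there. With $a=|A_t|$, we then have
$$|A_{2t}|\lesssim a,\qquad t_0^{-\nu}|A_{t_0}|\le2t^{-\nu}a.\tag{7}$$
Lemma 7 with $m=1$ shows that $S=S_{A_t}$ satisfies $\|S\|_\kappa\lesssim t$.

Define $g$ by $\hat g=1_{A_t}$. It is real, because $A_t$ is symmetric. Put $f=g^2$, so that $\|f\|_1=a$ and $\|f\|_\infty=a^2$. The function $\hat f$ is supported in $A_{2t}$ and has integral $a^2$. By Cauchy–Schwarz and (7), $\|f\|_2^2\ge ca^3$. On the other hand,
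$$\|f\|_2^2\le\tfrac c2a^3+a^4\,\big|\{f>\tfrac c2a^2\}\big|.$$
It follows that $\|f\|_{L^{r,\infty}}\gtrsim a^{2-1/r}$.

For each $j\geq 0$ we have $\|\Delta_h^jg\|_2\le S(h)^ja^{1/2}$ and $\|\Delta_h^jg\|_\infty\le S(h)^ja$. Hence $\|\Delta_h^jg\|_{2p}\le S(h)^ja^{1-1/(2p)}$. The Leibniz formula
$$\Delta_h^M(g^2)=\sum_{j=0}^M\binom Mj(\Delta_h^jg)\,\tau_{jh}\Delta_h^{M-j}g$$
gives $\|\Delta_h^Mf\|_p\le2^MS(h)^Ma^{2-1/p}$. Therefore $[f]_\mu\lesssim t^Ma^{2-1/p}$.

The assumed inequality now yields $a^{M/\nu}\lesssim C_0t^M$. By (7), $t_0^{-\nu}|A_{t_0}|\lesssim C_0^{\nu/M}$. Let $R\to\infty$ and take the supremum over $t_0$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

For real $f\in L^p$, let $g=\operatorname{sgn}(f)|f|^{p/2}\in L^2$.

**Lemma 9.** *If $1<p<2$, then for every $h$,*
$$\int d(\xi,h)^p\,|\hat g(\xi)|^2\,d\xi\le C_p\|\Delta_hf\|_p^p .$$

*Proof.* Let $H(x)=\sup_{m\in\mathbb Z\setminus\{0\}}|f(x+mh)-f(x)|/|m|$. Each quotient is bounded by an average of $|\Delta_{\pm h}f|$ along an orbit of $\tau_{\pm h}$. The maximal ergodic theorem gives $\|H\|_p\le C_p\|\Delta_hf\|_p$.

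For real numbers $a\neq0$ and $b$ with $|b|\le|a|$,
$$\big|\operatorname{sgn}(a)|a|^{p/2}-\operatorname{sgn}(b)|b|^{p/2}\big|\le2|a|^{p/2-1}|a-b|,$$
as one checks after scaling to $a=1$. Assign each pair $\{x,x+mh\}$ to an endpoint at which $|f|$ is largest. This gives
$$\|\Delta_{mh}g\|_2^2\lesssim\int_{\{f\ne0\}}|f|^{p-2}\min(|f|,mH)^2\,dx.$$
Splitting the following sum at $m=|f|/H$ and using $p<2$, we find
$$\sum_{m\ge1}m^{-1-p}\min(|f|,mH)^2\lesssim|f|^{2-p}H^p.$$
Hence $\sum_mm^{-1-p}\|\Delta_{mh}g\|_2^2\lesssim\|H\|_p^p$. Conclude by (4) and Plancherel's theorem. ∎

**Proposition 10.** *Let $1<p<\infty$, $\|f\|_p\le1$ and $k_\mu(R)>0$. Then for every $z\in\mathbb R^N$,*
$$\|\Delta_zf\|_p^{\max(p,2)}\le C_p\Big(R^2|z|^2+\big(E_\mu(f)/k_\mu(R)\big)^{\min(1,2/p)}\Big).$$

*Proof.* We may assume that $f$ is real. If $p\ge2$, then $|\Delta_zf|^p\lesssim|\Delta_zg|^2$. If $1\le p<2$, then $|\Delta_zf|\lesssim(|g|+|\tau_zg|)^{2/p-1}|\Delta_zg|$, and we apply Hölder's inequality. In both cases,
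$$\|\Delta_zf\|_p^{\max(p,2)}\lesssim\|\Delta_zg\|_2^2\lesssim R^2|z|^2+T,\qquad T:=\int_{|\xi|\ge R}|\hat g|^2.\tag{8}$$

If $1<p<2$, integrate Lemma 9 against $\mu$ and use (2). This gives $k_\mu(R)\,T\lesssim E_\mu(f)$.

If $p\ge2$, then $|\Delta_hg|\lesssim(|f|+|\tau_hf|)^{p/2-1}|\Delta_hf|$, so $\|\Delta_hg\|_2\lesssim\|\Delta_hf\|_p$. When $T>0$, use $\sigma=T^{-1}1_{\{|\xi|\ge R\}}|\hat g|^2d\xi$ in the definition of $k_\mu$:
$$k_\mu(R)\,T^{p/2}\le\int\|\Delta_hg\|_2^p\,d\mu\lesssim E_\mu(f).$$
Insert these bounds in (8). ∎

### Sufficiency of (3)

Let $(f_n)$ have bounded norms and energies. Proposition 10 and (3) imply
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{|z|\le\delta}\|\Delta_zf_n\|_p=0.$$
Translations are continuous on each $f_n$ separately, so the whole sequence is equicontinuous under translations. The Kolmogorov–Riesz theorem gives relative compactness in $L^p_{\rm loc}$.

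### Necessity of (3)

This argument includes $p=1$. Since $k_\mu$ is nondecreasing, failure of (3) gives a constant $\Lambda$ and indices $n_1<n_2<\cdots$ with $k_{\mu_{n_j}}(j)<\Lambda$. We construct $f_{n_j}$ and set the other terms equal to zero. Fix $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$.

If $p\le2$, use (2) to choose $|\xi_j|\ge j$ with $\psi_{\mu_{n_j}}(\xi_j)<\Lambda$. By (1), the functions $f_{n_j}=\varphi e_{\xi_j}$ have bounded energies. They tend weakly to zero and have modulus $|\varphi|$, so they are not relatively compact.

If $p>2$, choose a measure $\sigma_j$ witnessing $k_{\mu_{n_j}}(j)<\Lambda$. Define
$$Z_j(x)=\sum_i\gamma_i\int e_\xi(x)\,\overline{b_i(\xi)}\,d\sigma_j(\xi),$$
where $(b_i)$ is an orthonormal basis of $L^2(\sigma_j)$ and the $\gamma_i$ are independent standard complex Gaussians. Then $Z_j(x)$ is standard complex Gaussian, and $\Delta_hZ_j(x)$ is complex Gaussian with variance $\int d(\xi,h)^2d\sigma_j$. For $F_j=\varphi Z_j$, the product rule and (1) give
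$$\mathbb E\big(\|F_j\|_p^p+E_{\mu_{n_j}}(F_j)\big)\lesssim1+\Lambda.$$
Also $\mathbb E|\hat F_j(\xi)|^2=\int|\hat\varphi(\xi-\eta)|^2d\sigma_j(\eta)$, and hence $\mathbb E\int_{|\xi|\le j/2}|\hat F_j|^2\to0$.

Finally, $\mathbb E\|F_j\|_2^2=1$ and $\mathbb E\|F_j\|_2^4\le2$. The Paley–Zygmund inequality gives $\mathbb P(\|F_j\|_2^2\ge1/2)\ge1/8$. By Markov's inequality, we can choose realizations $f_{n_j}$ with bounded $L^p$ norms and energies such that
$$\|f_{n_j}\|_2^2\ge\tfrac12,\qquad\int_{|\xi|\le j/2}|\hat f_{n_j}|^2\to0 .$$
They are supported in a fixed ball and tend weakly, but not strongly, to zero in $L^2$. So they are not relatively compact in $L^p_{\rm loc}$. This proves Theorem 2(a). ∎

### Proof of Theorem 2(b)

Choose distinct primes $P_1,\dots,P_n\ge n$ and let $Q=\prod_iP_i$. Let $\lambda_i$ be the law of
$$\pm\varepsilon\,(U_i/P_i+Y/Q),$$
where the sign, $U_i\in\{0,\dots,P_i-1\}$ and $Y\in[0,1]$ are independent and uniform. Put $\mu_n=n^{p/2-1}\sum_i\lambda_i$, and choose $\varepsilon$ so that $\int|h|^pd\mu_n=1$. Then $\varepsilon\asymp n^{-1/2}$, and $|h|^p\mu_n$ has an even probability density $\rho_n$ supported in $[-\varepsilon,\varepsilon]$.

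*Plane waves have large energy.* Write $y=\varepsilon\xi$. The characteristic function of $\lambda_i$ has modulus at most
$$\Big|\frac{\sin\pi y}{P_i\sin(\pi y/P_i)}\Big|\cdot\Big|\frac{\sin(\pi y/Q)}{\pi y/Q}\Big|.$$
With an absolute constant $c>0$, the first factor is at most $1-c\min(1,\operatorname{dist}(y,P_i\mathbb Z))^2$, and the second is at most $1-c\min(1,|y|/Q)^2$. By Jensen's inequality,
$$\int d(\xi,h)^pd\lambda_i\ge\Big(\int d(\xi,h)^2d\lambda_i\Big)^{p/2}\gtrsim\min\big(1,\ \operatorname{dist}(y,P_i\mathbb Z)+|y|/Q\big)^p.$$
If $|y|\le1/2$, summing over $i$ gives $\psi_{\mu_n}(\xi)\gtrsim n^{p/2}|y|^p\asymp|\xi|^p$.

If $|y|>1/2$, there are two possibilities. Either $\operatorname{dist}(y,P_i\mathbb Z)\ge1/2$ for some $i$, or the integer nearest to $y$ is a nonzero multiple of every $P_i$, in which case $|y|\ge Q/2$. Either way, $\psi_{\mu_n}(\xi)\gtrsim n^{p/2-1}$.

*A random wave has bounded energy.* Let $\sigma$ be uniform on the points $\xi_j=Q/(\varepsilon P_j)$, $1\le j\le n$. For $h$ in the support of $\lambda_i$ and $j\ne i$, we have $\operatorname{dist}(\xi_jh,\mathbb Z)\le1/P_j\le1/n$. Hence $\int d(\xi,h)^2d\sigma\lesssim1/n$ on the support of $\mu_n$. The mass of $\mu_n$ is $n^{p/2}$, and every $\xi_j$ is at least $1/\varepsilon$. Thus $k_{\mu_n}(1/\varepsilon)\lesssim1$, so (3) fails and part (a) applies. ∎

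### Proof of Corollary 3

For necessity, apply the inequality to $L^{-N/p}\varphi(x/L)e_\xi(x)$ with $0\neq\varphi\in C_c^\infty$, and let $L\to\infty$. Dominated convergence gives $|z|^{-sp}d(\xi,z)^p\le C\psi_\mu(\xi)$. Take $z=\xi/(2|\xi|^2)$.

For sufficiency, constants may depend on $c$. Let $F$ have spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, with $\|F\|_p=1$. Let $\eta$ be the dilate of a fixed smooth probability density, supported in $\{|z|\le1/\lambda\}$. Since $1-\hat\eta$ is smooth and does not vanish away from the origin,
$$1\lesssim\|F-\eta*F\|_p\le\sup_{|z|\le1/\lambda}\|\Delta_zF\|_p .$$
Proposition 10, with $R$ a sufficiently small fixed multiple of $\lambda$, gives $E_\mu(F)\gtrsim k_\mu(R)\gtrsim\lambda^{sp}$.

The Littlewood–Paley pieces $f_j$ of $f$ satisfy $E_\mu(f_j)\lesssim E_\mu(f)$. Hence $\|f_j\|_p\lesssim2^{-js}E_\mu(f)^{1/p}$. Now sum the estimates $\|\Delta_zf_j\|_p\lesssim\min(1,2^j|z|)\|f_j\|_p$ over $j\in\mathbb Z$. ∎

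## 5. The endpoint $p=1$

In this section $\kappa=1$, so $\ell=\psi_\mu=:\psi$. The next lemma holds both on $\mathbb R^N$ and on finite abelian groups.

**Lemma 11.** *Let $\sigma$ be controlled by $a$, and let $\alpha>0$ satisfy $\alpha\ge\|a\|_{L^1(\mu)}$. For every Borel set $A$ of frequencies,*
$$\int_A\psi\,d\sigma\le12\,\alpha\log\big(1+\|S_A\|_{L^1(\mu)}/\alpha\big).$$

*Proof.* By (5),
$$\int_Ad(\xi,h)\,d\sigma(\xi)\le\int_0^{S_A(h)}\min\big(1,6a(h)/y\big)\,dy\le12\,a(h)\log\big(1+S_A(h)/a(h)\big),$$
where the last expression is zero if $a(h)=0$. Integrate in $h$ and apply Jensen's inequality to the measure $a\,d\mu/\|a\|_1$. Finally, $\alpha\mapsto\alpha\log(1+S/\alpha)$ is nondecreasing. ∎

### Proof of Theorem 5

Cut semimetrics are admissible for $\mathrm{GL}$, so $\mathrm{GL}\le\Phi$.

For a character $\chi\ne1$, the semimetric $\varrho(x,y)=|\chi(x)-\chi(y)|$ is a nonnegative combination of the cut semimetrics of the sets $\{\operatorname{Re}(e^{i\theta}\chi)>c\}$, by Crofton's formula. Its mean is at least $\mathbb E(1-\operatorname{Re}\chi)=1$. One of these cuts therefore has value at most $\psi(\chi)$. This proves $\Phi\le\Psi$.

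Now let $\varrho(x,y)=\|U(x)-U(y)\|^2$ be a semimetric, normalized to have mean $2$. Put $\hat U(\chi)=\mathbb E_xU(x)\overline{\chi(x)}$. Then $\sigma(\chi)=\|\hat U(\chi)\|^2$ defines a probability measure on the nontrivial characters, and
$$a(h):=\mathbb E_x\,\varrho(x,x+h)=\int|\chi(h)-1|^2d\sigma(\chi).$$
The triangle inequality gives $a(mh)\le ma(h)$, so $a$ controls $\sigma$. Fix any $\alpha>\|a\|_1=2\mathcal R(\varrho)$.

Let $A$ be the set of characters such that $\mu(h)|\chi(h)-1|<12\alpha$ for every $h$. By (5) and a union bound, $\sigma(A)\ge1/2$. Also $\|S_A\|_1\le12D\alpha$. Lemma 11 gives
$$\Psi/2\le\int_A\psi\,d\sigma\le12\alpha\log(1+12D).\tag{9}$$

Next put $t=48\alpha\log(1+12n)$ and $B=\{\psi\le t\}$. Since $D\le n$, (9) and Markov's inequality give $\sigma(B)\ge1/4$. Apply Lemma 7 with $m=\lceil\log n\rceil$. The ratio of cardinalities there is at most $n$, so
$$\|S_B\|_1\le2e(m+1)t\le C\alpha\log^2n.$$
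A second application of Lemma 11 yields
$$\Psi/4\le12\alpha\log(1+C\log^2n).\tag{10}$$
Let $\alpha\downarrow2\mathcal R(\varrho)$ in (9) and (10), and minimize over $\varrho$. ∎

### Proof of Theorem 4

Necessity was proved in Section 4. For sufficiency, we may assume that the $f_n$ are real, with $\|f_n\|_1\le1$ and $E_{\mu_n}(f_n)\le1$. Put $g_n=\operatorname{sgn}(f_n)|f_n|^{1/2}$, $\sigma_n=|\hat g_n|^2d\xi$ and $\psi_n=\psi_{\mu_n}$. Inequality (8) holds for $p=1$ as well, so it is enough to prove that
$$\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sigma_n\{|\xi|\ge R\}=0.\tag{11}$$

Since $|\Delta_hg_n|^2\le2|\Delta_hf_n|$, the measure $\sigma_n$ is controlled by $2\|\Delta_hf_n\|_1$. We may thus use Lemma 11 with $\alpha=2$. We apply it three times, with $n$ and $R$ large.

First, if $w_n<\infty$, take $A=\mathbb R^N$. This gives $\int\psi_n\,d\sigma_n\lesssim\log w_n$, and the hypothesis implies
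$$\sigma_n\{\log\log|\xi|\ge\log w_n\}\lesssim(\log w_n)^{-\epsilon}.\tag{12}$$
If $w_n=\infty$, this set is empty.

Second, take $A=\{|\xi|\le R\}$. By (1), $\|S_A\|_1\lesssim R$, so $\int_A\psi_n\,d\sigma_n\lesssim\log R$. Hence
$$\sigma_n\{|\xi|\le R,\ \psi_n>\log^2R\}\lesssim1/\log R.\tag{13}$$

Third, take $A=\{|\xi|\le R,\ \psi_n\le\log^2R\}$. By (1), this set contains the unit ball. Use Lemma 7 with $t=\log^2R$, with $R/t$ in place of $R$, and with $m=\lceil\log R\rceil$. The volume ratio is at most $((m+1)R)^N$, so $\|S_A\|_1\lesssim\log^3R$. Therefore
$$\int_A\psi_n\,d\sigma_n\lesssim\log\log R.\tag{14}$$

Choose $R$ with $\log\log R=2^{j+1}$. For large $j$, the hypothesis together with (13) and (14) gives
$$\sigma_n\big\{2^j\le\log\log|\xi|<\min(2^{j+1},\log w_n)\big\}\lesssim2^{-j\epsilon}+e^{-2^{j+1}}.$$
The right side is summable in $j$ and independent of $n$. Together with (12), this proves (11). ∎
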